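\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\D}{\mathop{}\!\mathrm d}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\univ}{\mathcal U}
\newcommand{\orb}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\height}{ht}

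\title{A short proof of the strict quantization\\ of coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Schmitt's theorem that the holomorphic
functions on a semisimple coadjoint orbit of a complex connected semisimple Lie
group carry a holomorphic family of continuous invariant star products. The
product is defined for all holomorphic functions at once, by a series which
Cauchy's inequality bounds by a geometric one. This replaces the auxiliary
topologies and the theory of Stein manifolds in the original argument. We also
prove the formula for the canonical element of the Shapovalov pairing,
associativity, and the results for real orbits, in the original generality and
with the same exceptional values of $\hbar$.
\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification (2020)}:
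53D55, 17B08, 22E46.}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Deformation quantization \cite{BFFLS} describes a quantum system by a new product
on the classical observables. A \emph{formal star product} on a Poisson manifold
is an associative product $f\star g=\sum_{j\ge0}\hbar^jC_j(f,g)$ of power series
of smooth functions, with unit $1$, such that the $C_j$ are bidifferential
operators, $C_0(f,g)=fg$, and $C_1(f,g)-C_1(g,f)=\I\{f,g\}$. To give $\hbar$ a
numerical value, one looks for a Fr\'echet algebra of functions whose product has
$\star$ as its expansion. The usual method \cite{BW} begins with polynomials,
finds a topology in which their product is continuous, and then identifies the
completion.

For semisimple coadjoint orbits, Alekseev and Lachowska \cite{AL} built an
invariant formal star product from the Shapovalov pairing. Fr\'echet algebras
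were obtained for the hyperbolic disc in \cite{KRSW} and for the $2$-sphere in
\cite{ESW}. Schmitt \cite{Schmitt} then treated all semisimple orbits of all
connected semisimple Lie groups, and his is the only proof in this generality that
we know of. The purpose of this article is to prove his four main theorems by a
shorter and more elementary route.

Let $\lambda$ be a semisimple element in the dual of a complex semisimple Lie
algebra $\lie g$, with stabilizer $\lie l$. An invariant ordering of the roots
determines a decomposition $\lie g=\lie n^-\oplus\lie l\oplus\lie n^+$, a set $W$
of words in the positive roots, monomials $X_w,Y_w\in\univ\lie g$ with projections
$\pi^+(X_w)$, $\pi^-(Y_w)$ to $\univ\lie n^\pm$, and explicit rational functions
$c_w(\hbar)$ with poles in a set $P\ni0$. These are the objects used in
\cite{Schmitt}, and we define them in Section~\ref{subsec:words}. We allow every
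invariant ordering with $P\ne\C$. Such orderings always exist, and for them $P$ is
countable with no accumulation point other than $0$.

\begin{maintheorem}\label{main:i}
For $\hbar\in\C\setminus P$, the Shapovalov pairing
$\univ\lie n^+\times\univ\lie n^-\to\C$ of weight $\I\lambda/\hbar$ is
non-degenerate, with canonical element
\[
 F_\hbar=\sum_{w\in W}c_w(\hbar)\,\pi^+(X_w)\otimes\pi^-(Y_w).
\]
\end{maintheorem}

The formulation in \cite{Schmitt}, for the weight $\lambda$ itself, is the case
$\hbar=\I$. The next result is the central one. In it, functions on the orbit are
pulled back to the group, where $\univ\lie g$ acts by left-invariant differential
operators.

\begin{maintheorem}\label{main:ii}
Let $\orb$ be a semisimple coadjoint orbit of a complex connected semisimple Lie
group $G$. For $\hbar\in\C\setminus P$ and $f,g\in\Hol(\orb)$, the series
\begin{equation}\label{eq:product}
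 f*_\hbar g=\sum_{w\in W}c_w(\hbar)\,(X_wf)\,(Y_wg)
\end{equation}
converges absolutely and locally uniformly. It defines an associative,
$G$-invariant product on $\Hol(\orb)$ with unit $1$, which is jointly continuous
for the topology of locally uniform convergence. The map
$\hbar\mapsto f*_\hbar g$ is holomorphic on $\C\setminus P$.
\end{maintheorem}

On polynomials, \eqref{eq:product} is the formula of \cite{Schmitt}, so by
continuity the products are the same. A real semisimple orbit $\orb_\R$ lies in a
complex one $\orb$, and restriction to $\orb_\R$ is injective on $\Hol(\orb)$. Let
$\mathcal A(\orb_\R)$ be its image, with the Fr\'echet topology of $\Hol(\orb)$,
called the topology of extended locally uniform convergence.

\begin{maintheorem}\label{main:iii}
Let $\orb_\R$ be a semisimple coadjoint orbit of a real connected semisimple Lie
group $G_\R$. The $*_\hbar$ induce continuous, associative, $G_\R$-invariant
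products on $\mathcal A(\orb_\R)$, holomorphic in $\hbar\in\C\setminus P$. Their
formal expansion at $0$ is a $G_\R$-invariant formal star product for the
Kirillov--Kostant--Souriau symplectic form of $\orb_\R$.
\end{maintheorem}

As in \cite{Schmitt}, the formal expansion is obtained by expanding the
coefficients $c_w$. For polynomials $f,g$ it is the Taylor series of the rational
function $\hbar\mapsto f*_\hbar g$.

\begin{maintheorem}\label{main:iv}
Let $\orb_\R$ and $\orb'_\R$ be the coadjoint orbits of two real forms of $\lie g$
through a common semisimple element. Then the algebras $\mathcal A(\orb_\R)$ and
$\mathcal A(\orb'_\R)$, formed with the same Cartan subalgebra, ordering and
$\hbar$, are isomorphic.
\end{maintheorem}

The simplification comes from one observation. For a word of length $n$, the
coefficient $c_w$ is bounded by $C^n/n!^2$. Cauchy's inequality bounds each of
$X_wf$ and $Y_wg$ by a multiple of $\delta^n n!$, with $\delta>0$ as small as we
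please. The factorials cancel, and convergence, continuity and holomorphic
dependence on $\hbar$ follow together. In \cite{Schmitt} this step goes through a
non-associative product on the space of all matrices, a quotient topology, the
extension theorem for analytic subsets of Stein manifolds, and the open mapping
theorem. We need none of these.

The algebra also becomes shorter. We apply the Casimir element directly to the
generalized Verma module, so that regular orbits need no separate treatment.
Associativity, which \cite{Schmitt} takes from \cite{AL}, is proved here by
composing endomorphisms, and the same argument gives the first order commutator.
We use neither the classification of invariant multidifferential operators nor
the closedness of semisimple orbits. Only textbook results are quoted without
proof.

The individual tools are known. The Casimir recursion is due to Ostapenko
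\cite{Ostapenko}, and its extension to non-regular orbits and the bound on $c_w$
are due to Schmitt \cite{Schmitt}. Composition of intertwiners is the fusion
construction of Etingof and Varchenko \cite{EV}, applied to orbits in
\cite{AL,DM}. Section~\ref{subsec:product} is a condensed version of it, closest
to that of Karolinsky, Stolin and Tarasov \cite{KST}. The Cauchy estimate on a
complex Lie group is found in Heins \cite{Heins}, who applies it to the star
products on cotangent bundles of \cite{HRW}. Related estimates for Drinfeld twists
appear in \cite{EHW}. For the disc and the sphere, convergent series for the
product of arbitrary elements of the algebra were given in \cite{KRSW,HMRS}. Our
density lemma is Landau's proof \cite{Landau} of the Weierstrass theorem, carried
out on a compact group. The contribution of this article is to combine these tools
into a direct proof for all semisimple orbits.

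\subsubsection*{Contents}
Section~\ref{sec:prelim} introduces the functions and the coefficients that enter
\eqref{eq:product}. Section~\ref{sec:algebra} proves Main Theorem~\ref{main:i} and
associativity on polynomials. Section~\ref{sec:continuity} proves Main
Theorem~\ref{main:ii}, and Section~\ref{sec:real} deduces Main
Theorems~\ref{main:iii} and~\ref{main:iv}.

\subsubsection*{Notation}
We write $\univ\lie g$ for the enveloping algebra and $S$ for its antipode. The
Killing form $B$ induces an isomorphism ${}^\sharp\colon\lie g^*\to\lie g$ and a
bilinear form $(\cdot,\cdot)$ on $\lie g^*$. Functions are complex-valued, and
spaces of holomorphic functions carry the topology of locally uniform convergence.

\section{Preliminaries}\label{sec:prelim}

This section fixes the setting and contains two elementary lemmas, one on
polynomial approximation and one on the size of the coefficients.

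\subsection{Functions on coadjoint orbits}\label{subsec:functions}

The coadjoint action factors through the adjoint group. We may therefore take $G$
to be the identity component of $\operatorname{Aut}(\lie g)$. Fix
$\lambda\in\lie g^*$ with $\lambda^\sharp$ semisimple, and let $\orb\cong G/L$ be
its orbit. We use two standard facts.

First, $\lie g$ has a real form $\lie k$ on which $B$ is negative definite, and
the corresponding connected subgroup $K\subseteq G$ is compact
\cite[Section~VI.1]{Knapp}. In an orthonormal basis of $(\lie k,-B)$ we have
$K\subseteq\mathrm{SO}_N(\R)$ and $G\subseteq\mathrm{SO}_N(\C)$, where
$N=\dim\lie g$. In particular $x^{-1}=x^{\mathrm T}$ on $G$, and $G$ is closed in
$\C^{N\times N}$.

Second, the centralizer of a torus in a connected linear algebraic group is
connected \cite[Section~22.3]{Humphreys}. The stabilizer $L$ is the centralizer of
the Zariski closure of $\exp(\C\lambda^\sharp)$, which is a torus. Hence $L$ is
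connected.

The formula $(Zf)(x)=\frac{\D}{\D z}\big|_{z=0}f(x\E^{zZ})$ defines an action of
$\lie g$ on $\Hol(G)$ by derivations that commute with left translations. Since
$L$ is connected and $G\to\orb$ has local holomorphic sections, pullback
identifies $\Hol(\orb)$, including its topology, with the closed subspace
\[
 \{f\in\Hol(G)\mid Zf=0\text{ for all }Z\in\lie l\}.
\]
We will use the following \emph{identity principle}: if $f\in\Hol(G)$ vanishes on
the exponential image of a real form of $\lie g$, then $f=0$. Indeed, the entire
function $f\circ\exp$ is then zero, and $G$ is connected.

Let $A\subseteq\Hol(G)$ be the algebra of polynomials in the matrix entries. Those
of degree at most $n$ form a finite-dimensional $\lie g$-submodule. Put
$\Pol(\orb)=A\cap\Hol(\orb)$. This algebra contains the restrictions to $\orb$ of
the linear functions on $\lie g^*$,
\[
 \ell_Z(x)=\lambda(\Ad_{x^{-1}}Z),\qquad Z\in\lie g .
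\]
(It is generated by them, see \cite{Schmitt}, but we do not use this.)

\begin{lemma}\label{lem:density}
$\Pol(\orb)$ is dense in $\Hol(\orb)$.
\end{lemma}

\begin{proof}
On $K$, the function $N+\tr k$ is non-negative and attains its maximum only at the
identity. With Haar measure $\D k$ and normalizing constants $\gamma_j$, the
probability measures $\gamma_j(N+\tr k)^j\D k$ therefore concentrate at the
identity as $j\to\infty$. So for $f\in\Hol(\orb)$ the functions
\[
 f_j(x)=\gamma_j\int_K(N+\tr k)^jf(kx)\D k
\]
lie in $\Hol(\orb)$ and converge to $f$ locally uniformly. For $x\in K$, a change
of variables gives
\[
 f_j(x)=\gamma_j\int_K\bigl(N+\tr(kx^{\mathrm T})\bigr)^jf(k)\D k .
\]
The right hand side is a polynomial in $x$. By the identity principle it equals
$f_j$ on all of $G$.
\end{proof}

\subsection{Roots, words and poles}\label{subsec:words}

Choose a Cartan subalgebra $\lie h\ni\lambda^\sharp$ with root system $\Delta$,
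and extend elements of $\lie h^*$ by zero on the root spaces. Let $\Delta'$ be the
set of roots orthogonal to $\lambda$. These are the roots of $\lie l$. For a
system of positive roots $\Delta^+$ put $\hat\Delta^+=\Delta^+\setminus\Delta'$.
The ordering is called \emph{invariant} if every root in $\hat\Delta^++\Delta'$
belongs to $\hat\Delta^+$. We fix such an ordering.

If $\gamma\in\Delta'$ is a sum of two positive roots $\alpha,\beta$, then both lie
in $\Delta'$: were $\alpha\in\hat\Delta^+$, the root $\alpha-\gamma=-\beta$ would
be positive. By induction on the height, $\Delta'$ consists exactly of the roots
spanned by the simple roots in $\Delta'$. Let $d$ be the linear form which is $0$
on these simple roots and $1$ on the other ones. Then
\begin{equation}\label{eq:d}
 d=0\ \text{ on }\Delta',\qquad d\ge1\ \text{ on }\hat\Delta^+ .
\end{equation}
Hence the root spaces of $\pm\hat\Delta^+$ span subalgebras $\lie n^\pm$
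normalized by $\lie l$, and $\lie g=\lie n^-\oplus\lie l\oplus\lie n^+$.

For $\alpha\in\Delta^+$ pick root vectors $X_\alpha$, $Y_\alpha$ of weights
$\alpha$, $-\alpha$ with $B(X_\alpha,Y_\alpha)=1$, so that
$[X_\alpha,Y_\alpha]=\alpha^\sharp$. A \emph{word} of length $|w|=n\ge0$ is a
sequence $w=(\alpha_1,\dots,\alpha_n)$ in $\Delta^+$. Its \emph{tails} are the
sums $\mu_j=\alpha_j+\dots+\alpha_n$ for $1\le j\le n$. We set
\[
 \alpha_w=\alpha_1+\dots+\alpha_n,\qquad
 X_w=X_{\alpha_1}\cdots X_{\alpha_n},\qquad
 Y_w=Y_{\alpha_1}\cdots Y_{\alpha_n}.
\]
Only finitely many words have a given sum $\alpha_w$. Let $\lie l^\pm$ be spanned
by the root spaces of $\Delta'\cap\pm\Delta^+$. By the Poincar\'e--Birkhoff--Witt
theorem there are unique $\pi^+(X_w)\in\univ\lie n^+$ and
$\pi^-(Y_w)\in\univ\lie n^-$ with
\begin{equation}\label{eq:pi}
 X_w-\pi^+(X_w)\in\univ\lie g\cdot\lie l^+,\qquad
 Y_w-\pi^-(Y_w)\in\univ\lie g\cdot\lie l^- .
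\end{equation}

Let $Q=\mathbb N_0\hat\Delta^+$, and let $W$ be the set of words all of whose
tails lie in $Q$, including the empty word. With $\rho$ the half-sum of
$\Delta^+$, define
\begin{gather*}
 p_\nu(\mu)=\tfrac12(\mu,\mu)-(\rho+\nu,\mu),\qquad
 c_w(\hbar)=\prod_{j=1}^{|w|}p_{\I\lambda/\hbar}(\mu_j)^{-1},\\
 P=\{0\}\cup\{\hbar\in\C\setminus\{0\}\mid p_{\I\lambda/\hbar}(\mu)=0
 \text{ for some }\mu\in Q\setminus\{0\}\}.
\end{gather*}

\begin{lemma}\label{lem:coefficients}
\leavevmode
\begin{enumerate}
\item[i.)] If $P\ne\C$, then $P$ is countable and has no accumulation point other
than $0$. There is always an invariant ordering with $P\ne\C$.
\item[ii.)] For every compact $D\subseteq\C\setminus P$ there is $C>0$ such that
$|c_w(\hbar)|\le C^{|w|}/|w|!^2$ for all $w\in W$ and $\hbar\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $Q$ is discrete in the real span of $\Delta$, where $(\cdot,\cdot)$ is
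positive definite. So for each $\delta>0$, all but finitely many $\mu\in Q$ satisfy
\begin{equation}\label{eq:quadratic}
 |p_{\I\lambda/\hbar}(\mu)|\ge\tfrac14(\mu,\mu)
 \qquad\text{whenever }|\hbar|\ge\delta .
\end{equation}
Each $p_{\I\lambda/\hbar}(\mu)$ is affine in $1/\hbar$, so it has at most one zero
or vanishes identically. This proves the first claim of i.). For the second, take
$\eta$ in the real span of $\Delta$ and orthogonal to no root. Call $\alpha$
positive if
$(\operatorname{Re}(\lambda,\alpha),\operatorname{Im}(\lambda,\alpha),(\eta,\alpha))$
is lexicographically positive. This ordering is invariant and has
$(\lambda,\mu)\ne0$ for all $\mu\in Q\setminus\{0\}$, so $P$ is countable.

For ii.), apply \eqref{eq:quadratic} with $\delta=\min_D|\hbar|$. For the finitely
many remaining $\mu\ne0$, the function $|p_{\I\lambda/\hbar}(\mu)|$ has a positive
minimum on $D$. As the height $\height$ is a linear form, there is thus $C>0$ with
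$|p_{\I\lambda/\hbar}(\mu)|\ge\height(\mu)^2/C$ for all $\mu\in Q$ and
$\hbar\in D$. The tails of a word of length $n$ have heights at least
$n,n-1,\dots,1$.
\end{proof}

From now on we assume $P\ne\C$.

\section{Quantizing polynomials on complex orbits}\label{sec:algebra}

We first invert the Shapovalov pairing and then use its inverse to identify
\eqref{eq:product} with a composition of linear maps. Throughout this section
$\hbar\in\C\setminus P$ is fixed, $\nu=\I\lambda/\hbar$, and $c_w=c_w(\hbar)$.

\subsection{Inverting the Shapovalov pairing}

The functional $\nu$ vanishes on $[\lie l,\lie l]$ and on all root spaces, so it
is a character of $\lie l\oplus\lie n^+$. Consider the generalized Verma module
\[
 M=\univ\lie g\otimes_{\univ(\lie l\oplus\lie n^+)}\C_\nu,\qquad v=1\otimes1 .
\]
The map $\univ\lie n^-\to M$, $y\mapsto yv$, is bijective. Hence the weights of
$M$ lie in $\nu-Q$, and $M=\C v\oplus\lie n^-M$ as $\lie l$-modules. The
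coefficient of $v$ is a linear form $\eps\colon M\to\C$ with
\begin{equation}\label{eq:eps}
 \eps(Zm)=\nu(Z)\eps(m)\qquad\text{for }Z\in\lie l\oplus\lie n^- .
\end{equation}
Put $\langle u,m\rangle=\eps(S(u)m)$ for $u\in\univ\lie g$ and $m\in M$. The
\emph{Shapovalov pairing} of weight $\nu$ is the restriction of
$\langle\cdot,\cdot\rangle$ to
$\univ\lie n^+\times M\cong\univ\lie n^+\times\univ\lie n^-$. An element $u$ of
weight $\mu$ pairs trivially with all weight spaces of $M$ except that of weight
$\nu-\mu$. From \eqref{eq:pi}, \eqref{eq:eps} and $\nu(\lie l^\pm)=0$ we get
\begin{equation}\label{eq:drop}
 \langle X_w,m\rangle=\langle\pi^+(X_w),m\rangle,\qquad
 Y_wv=\pi^-(Y_w)v,\qquad X_wf=\pi^+(X_w)f
\end{equation}
for $m\in M$ and $f\in\Hol(\orb)$.

\begin{proposition}\label{prop:inverse}
The Shapovalov pairing is non-degenerate. For $m\in M$ and $u\in\univ\lie n^+$ we
have, with finitely many non-zero terms in each sum,
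\begin{equation}\label{eq:inverse}
 m=\sum_{w\in W}c_w\langle X_w,m\rangle\,Y_wv,\qquad
 u=\sum_{w\in W}c_w\langle u,Y_wv\rangle\,\pi^+(X_w).
\end{equation}
\end{proposition}

\begin{proof}
Let $m$ have weight $\nu-\mu$ with $\mu\in Q$. Only words with $\alpha_w=\mu$
contribute to the first sum. We prove the first identity by induction on
$\height(\mu)$, the case $\mu=0$ being clear. If $(H_j)$ is an orthonormal basis
of $\lie h$, the Casimir element is
\[
 \sum_jH_j^2+2\rho^\sharp+2\sum_{\alpha\in\Delta^+}Y_\alpha X_\alpha .
\]
It acts on $v$, and hence on $M$, by the scalar $(\nu,\nu+2\rho)$. Its first two
terms act on $m$ by $(\nu-\mu,\nu-\mu+2\rho)=(\nu,\nu+2\rho)+2p_\nu(\mu)$. For
$\mu\ne0$ we therefore have
\[
 m=p_\nu(\mu)^{-1}\sum_{\alpha\in\Delta^+}Y_\alpha S(X_\alpha)m .
\]
The vector $S(X_\alpha)m$ has weight $\nu-(\mu-\alpha)$, so it vanishes unless
$\mu-\alpha\in Q$. In that case we expand it by the induction hypothesis and use
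$\langle X_{w'},S(X_\alpha)m\rangle=\langle X_\alpha X_{w'},m\rangle$. The words
in $W$ with sum $\mu$ are exactly the $w=(\alpha,w')$ with $w'\in W$ of sum
$\mu-\alpha$, and $c_w=p_\nu(\mu)^{-1}c_{w'}$. This gives the first identity.

By this identity and \eqref{eq:drop}, a vector $m$ that pairs trivially with
$\univ\lie n^+$ is zero. The space of weight $\mu$ in $\univ\lie n^+$ and that of
weight $\nu-\mu$ in $M$ have the same finite dimension, so the pairing is
non-degenerate. Finally, by the first identity, both sides of the second have the
same pairing with every $m$.
\end{proof}

In view of \eqref{eq:drop}, the identities \eqref{eq:inverse} say that $F_\hbar$
is the canonical element of the pairing. This proves Main Theorem~\ref{main:i}.

\subsection{The product as a composition}\label{subsec:product}

A polynomial $f\in\Pol(\orb)$ has weight $0$ and lies in a finite-dimensional
$\lie g$-module. Since $X_wf$ has weight $\alpha_w$, it vanishes for all but
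finitely many $w$. So \eqref{eq:product} is a finite sum for polynomials.

Let $\lie g$ act diagonally on the $A$-module $A\otimes M$, and let $\mathcal E$
be the algebra of $A$-linear endomorphisms of $A\otimes M$ that commute with
$\lie g$. Extend $\eps$ and $\langle u,\cdot\rangle$ to $A$-linear maps
$A\otimes M\to A$. The \emph{symbol} of $\Phi\in\mathcal E$ is
$\sigma(\Phi)=\eps(\Phi(1\otimes v))\in A$.

\begin{proposition}\label{prop:symbol}
The symbol map is a linear bijection $\sigma\colon\mathcal E\to\Pol(\orb)$, and
\[
 \sigma(\Psi\circ\Phi)=\sigma(\Phi)*_\hbar\sigma(\Psi).
\]
In particular, $*_\hbar$ is an associative product on $\Pol(\orb)$.
\end{proposition}

\begin{proof}
For $s\in A\otimes M$, equation \eqref{eq:eps} and $S(Xu)=-S(u)X$ give
\begin{align}
 \eps(Zs)&=(Z+\nu(Z))\,\eps(s)
   &&\text{for }Z\in\lie l\oplus\lie n^-,\label{eq:minus}\\
 \langle u,Xs\rangle&=X\langle u,s\rangle-\langle Xu,s\rangle
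   &&\text{for }X\in\lie n^+,\ u\in\univ\lie n^+ .\label{eq:plus}
\end{align}
By non-degeneracy, $s$ is determined by the functions $\langle u,s\rangle$ with
$u\in\univ\lie n^+$. Hence \eqref{eq:plus} shows that
\begin{equation}\label{eq:singular}
 \lie n^+s=0\quad\Longleftrightarrow\quad
 \langle u,s\rangle=u\,\eps(s)\ \text{ for all }u\in\univ\lie n^+ .
\end{equation}
In particular, a vector $s$ annihilated by $\lie n^+$ is determined by $\eps(s)$.

An endomorphism $\Phi\in\mathcal E$ is determined by $s=\Phi(1\otimes v)$, on
which $\lie l\oplus\lie n^+$ acts through $\nu$. Thus $\sigma$ is injective, and
\eqref{eq:minus} for $Z\in\lie l$ shows that $\sigma(\Phi)\in\Pol(\orb)$.

Conversely, given $f\in\Pol(\orb)$, put
\[
 s_f=\sum_{w\in W}c_w\,X_wf\otimes Y_wv .
\]
By \eqref{eq:drop} and the second identity in \eqref{eq:inverse},
$\langle u,s_f\rangle=uf$ for all $u\in\univ\lie n^+$. So $\eps(s_f)=f$, and
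$\lie n^+s_f=0$ by \eqref{eq:singular}. For $Z\in\lie l$, the vector
$(Z-\nu(Z))s_f$ is also annihilated by $\lie n^+$, because $\lie l$ normalizes
$\lie n^+$. Its image under $\eps$ is $Zf=0$, so it vanishes. Therefore
$\lie l\oplus\lie n^+$ acts on $s_f$ through $\nu$, and
\[
 \Phi_f(a\otimes uv)=a\cdot(us_f),\qquad a\in A,\ u\in\univ\lie g,
\]
is well-defined. It commutes with $\lie g$ by the Leibniz rule, and its symbol is
$f$.

Finally, each $Y_\alpha$ lies in $\lie l\oplus\lie n^-$ and has $\nu(Y_\alpha)=0$,
so it commutes with $\eps$ by \eqref{eq:minus}. Consequently
\[
 \sigma(\Phi_g\circ\Phi_f)=\eps(\Phi_g(s_f))
 =\sum_{w\in W}c_w\,(X_wf)\,\eps(Y_ws_g)
 =\sum_{w\in W}c_w\,(X_wf)(Y_wg).\qedhere
\]
\end{proof}

The following consequence will give the classical limit in Section~\ref{sec:real}.

\begin{corollary}\label{cor:commutator}
For $Z,Z'\in\lie g$ we have
$\ell_Z*_\hbar\ell_{Z'}-\ell_{Z'}*_\hbar\ell_Z=\I\hbar\,\ell_{[Z,Z']}$.
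\end{corollary}

\begin{proof}
View $s\in A\otimes M$ as a function $G\to M$ and put $(T_Zs)(x)=Z^xs(x)$, where
$Z^x=\Ad_{x^{-1}}Z$. The derivative of $x\mapsto Z^x$ along $V\in\lie g$ is
$-[V,Z^x]$, which cancels the commutator of $V$ and $Z^x$ on $M$. Hence
$T_Z\in\mathcal E$. Its symbol is $x\mapsto\eps(Z^xv)=\nu(Z^x)$, that is,
$\frac\I\hbar\ell_Z$. Now apply $\sigma$, which reverses products, to
$[T_Z,T_{Z'}]=T_{[Z,Z']}$.
\end{proof}

\section{Convergence and continuity}\label{sec:continuity}

We now estimate \eqref{eq:product} for arbitrary holomorphic functions on $G$. Let
$\|\cdot\|$ be the operator norm on $\C^{N\times N}$, which contains $G$ and
$\lie g$. Since $G$ is closed, the topology of $\Hol(G)$ is given by the seminorms
\[
 \|f\|_r=\max\{|f(x)|\mid x\in G,\ \|x\|\le\E^r\},\qquad r\ge0 .
\]

\begin{lemma}[Cauchy estimate, cf.~\cite{Heins}]\label{lem:cauchy}
Let $\kappa,R>0$, and let $Z_1,\dots,Z_n\in\lie g$ have norm at most $\kappa$.
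Then
\[
 \|Z_1\cdots Z_nf\|_r\le n!\,\Bigl(\frac{\E\kappa}R\Bigr)^n\|f\|_{r+R}
 \qquad\text{for all }f\in\Hol(G),\ r\ge0 .
\]
\end{lemma}

\begin{proof}
Let $n\ge1$ and $\|x\|\le\E^r$. The number $(Z_1\cdots Z_nf)(x)$ is the derivative
$\partial_{z_1}\cdots\partial_{z_n}$ at $0$ of the entire function
$z\mapsto f(x\E^{z_1Z_1}\cdots\E^{z_nZ_n})$ on $\C^n$. On the polydisc
$|z_j|\le R/(n\kappa)$, the argument of $f$ has norm at most $\E^{r+R}$. Cauchy's
inequality bounds the derivative by $(n\kappa/R)^n\|f\|_{r+R}$, and
$n^n\le\E^nn!$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:ii}]
Let $D\subseteq\C\setminus P$ be compact and take $C$ from
Lemma~\ref{lem:coefficients}. Let $\kappa$ bound the norms of all $X_\alpha$ and
$Y_\alpha$, and choose $R>0$ with $R^2\ge2|\Delta^+|C\E^2\kappa^2$. There are
$|\Delta^+|^n$ words of length $n$. So for $f,g\in\Hol(G)$ and $r\ge0$,
\begin{align*}
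 \sum_{w\in W}\max_{\hbar\in D}|c_w(\hbar)|\,\|X_wf\|_r\|Y_wg\|_r
 &\le\sum_{n=0}^\infty|\Delta^+|^n\,\frac{C^n}{n!^2}\;
   n!^2\Bigl(\frac{\E\kappa}R\Bigr)^{2n}\|f\|_{r+R}\|g\|_{r+R}\\
 &\le2\,\|f\|_{r+R}\|g\|_{r+R}.
\end{align*}
Thus \eqref{eq:product} converges absolutely in $\Hol(G)$, uniformly for
$\hbar\in D$. Its sum is holomorphic in $\hbar$ and is a continuous bilinear map
$\Hol(G)\times\Hol(G)\to\Hol(G)$. Every term commutes with left translations, and
$1*_\hbar f=f*_\hbar1=f$ because only the empty word contributes.

By Proposition~\ref{prop:symbol}, this bilinear map restricts to an associative
product on $\Pol(\orb)$. By continuity it restricts to an associative product on
the closure of $\Pol(\orb)$, which is $\Hol(\orb)$ by Lemma~\ref{lem:density}.
\end{proof}

\section{Passing to real coadjoint orbits}\label{sec:real}

The products on a real orbit are obtained by restriction, so the only remaining
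work concerns the expansion at $\hbar=0$. Let $G_\R$ be a real connected
semisimple Lie group with Lie algebra $\lie g_\R$, and let $\orb_\R$ be its orbit
through a semisimple $\lambda\in\lie g_\R^*$. We apply the previous sections to
$\lie g=\lie g_\R\otimes\C$ and the complex linear extension of $\lambda$. The
homomorphism $\Ad\colon G_\R\to G$ makes the inclusion $\orb_\R\subseteq\orb$
equivariant.

\subsection{The formal expansion}

\begin{lemma}\label{lem:order}
Each $c_w$ with $w\in W$ is regular at $\hbar=0$, and $c_w(0)=0$ unless $w$ is
empty. For each $j$, the Taylor coefficient $c_{w,j}$ of $\hbar^j$ is non-zero for
only finitely many $w\in W$.
\end{lemma}

\begin{proof}
For $\mu\in Q\setminus\{0\}$, the factor $p_{\I\lambda/\hbar}(\mu)^{-1}$ has a
simple zero at $\hbar=0$ if $(\lambda,\mu)\ne0$. Otherwise it is a constant, which
is finite because $P\ne\C$. Suppose that $w=(\alpha_1,\dots,\alpha_n)$ has $q$
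letters in $\hat\Delta^+$, and put $\mu_{n+1}=0$. For each such letter
$\alpha_i=\mu_i-\mu_{i+1}$, at least one of $(\lambda,\mu_i)$ and
$(\lambda,\mu_{i+1})$ is non-zero. Hence $c_w$ vanishes to order at least $q/2$.

By \eqref{eq:d} we have $d(\alpha_w)\le q\max_\Delta d$, while $d\ge1$ on the
generators of $Q\ni\alpha_w$. So $q\ge1$ if $w$ is non-empty. Moreover, a bound on
$q$ leaves finitely many possibilities for $\alpha_w$, and hence for $w$.
\end{proof}

Pull functions on $\orb_\R$ back to $G_\R$, and let $\lie g$ act on
$C^\infty(G_\R)$ by complexified left-invariant vector fields. On pullbacks of
holomorphic functions on $G$ this is the action used so far. By the lemma, the
formal expansion of \eqref{eq:product} is
\[
 f\star g=\sum_{j=0}^\infty\hbar^jC_j(f,g),\qquad
 C_j(f,g)=\sum_{w\in W}c_{w,j}\,(X_wf)(Y_wg),
\]
where each $C_j$ is a finite sum and so makes sense for smooth $f$ and $g$.

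\begin{proposition}\label{prop:formal}
This formula defines a $G_\R$-invariant formal star product on $\orb_\R$ for the
Kirillov--Kostant--Souriau bracket, which is determined by
$\{\ell_Z,\ell_{Z'}\}=\ell_{[Z,Z']}$.
\end{proposition}

\begin{proof}
For $f,g\in\Pol(\orb)$, the function $\hbar\mapsto f*_\hbar g$ is rational, is
regular at $0$, and takes values in a finite-dimensional subspace of $\Pol(\orb)$.
Its Taylor series is $f\star g$. Therefore $C_j(f,g)\in\Pol(\orb)$, and
associativity on $\Pol(\orb)$ and Corollary~\ref{cor:commutator} pass from
$*_\hbar$ to $\star$.

The $\ell_Z$ with $Z\in\lie g_\R$ include local coordinates near each point of
$\orb_\R$. So every finite jet at a point of $\orb_\R$ is the jet of a polynomial.
For $f,g\in C^\infty(\orb_\R)$ and $x\in G_\R$, the value $C_j(f,g)(x)$ involves
only finite jets of $f$ and $g$ at $\xi=\Ad_x^*\lambda$. Replacing $f$ and $g$ by
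polynomials with these jets, we see that it depends on $x$ only through $\xi$.
Thus $C_j$ descends to a bidifferential operator on $\orb_\R$, which is invariant
by construction. In each order, associativity is an identity between
tridifferential operators. It holds on polynomials, hence on all jets.

Clearly $1$ is a unit, and $C_0(f,g)=fg$ by Lemma~\ref{lem:order}. The first order
of the identity $[f,g\star h]_\star=[f,g]_\star\star h+g\star[f,h]_\star$ shows
that the antisymmetric expression $C_1(f,g)-C_1(g,f)$ is a derivation in each
argument. By Corollary~\ref{cor:commutator} it equals $\I\{f,g\}$ on the
coordinates $\ell_Z$, and therefore on all smooth functions.
\end{proof}

\subsection{Restriction and Wick rotation}

\begin{proof}[Proof of Main Theorems~\ref{main:iii} and~\ref{main:iv}]
If $f\in\Hol(\orb)$ vanishes on $\orb_\R$, then as a function on $G$ it vanishes
on $\exp(\lie g_\R)$, so $f=0$ by the identity principle. Restriction is thus a
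$G_\R$-equivariant bijection $\Hol(\orb)\to\mathcal A(\orb_\R)$, and it is a
homeomorphism by definition. It carries the products of Main
Theorem~\ref{main:ii}, with all their properties, to $\mathcal A(\orb_\R)$.
Together with Proposition~\ref{prop:formal} this proves Main
Theorem~\ref{main:iii}.

In Main Theorem~\ref{main:iv}, both real orbits lie in the same complex orbit
$\orb$. Both algebras are therefore isomorphic, as Fr\'echet algebras, to
$(\Hol(\orb),*_\hbar)$.
\end{proof}

\end{document}
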